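\documentclass[11pt, a4paper]{amsart}
\usepackage[a4paper, margin=3cm]{geometry}
\usepackage{amssymb,amsfonts}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\def\C{\mathbb C}
\def\N{\mathbb N}
\def\R{\mathbb R}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\FB}{\mathfrak{B}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\vt}{\mathbin{\overline{\otimes}}}
\newcommand{\mt}{\otimes_{\min}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ad}{\operatorname{Ad}}
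\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\allowdisplaybreaks[4]

\begin{document}
\title[On the commutants and normalizers of amenable subalgebras]{On the commutants and normalizers of amenable subalgebras of $q$-deformed Araki-Woods von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Strong solidity of the $q$-deformed Araki-Woods factors extends to amenable subalgebras without conditional expectation, with quasi-split inclusions as the only exception. In particular, these factors and their tensor products with arbitrary von Neumann algebras contain no regular MASA, with or without expectation.
\end{abstract}

\maketitle

\section{Introduction}

Hiai's $q$-deformed Araki-Woods von Neumann algebras \cite{Hiai} generalize both the $q$-Gaussian algebras of Bo\.zejko and Speicher \cite{BS} and the free Araki-Woods factors of Shlyakhtenko \cite{Sh97}. Such an algebra $M_q$ is built from a number $-1<q<1$ and an orthogonal representation $(U_t)$ of $\R$ on a real Hilbert space $\CH_\R$. Kumar, Skalski and Wasilewski \cite{KSW} proved that it is a non-injective factor whenever $\dim(\CH_\R)\geq 2$, and that it is of type $\mathrm{III}$ unless $(U_t)$ is trivial.

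Much of the work on the internal structure of these factors concerns commutants and normalizers. A subalgebra is \emph{with expectation} if it is the range of a faithful normal conditional expectation. A factor is \emph{solid} \cite{Oz04} if each diffuse subalgebra with expectation has injective relative commutant. It is \emph{strongly solid} \cite{OP10} if the normalizer of each diffuse injective subalgebra with expectation generates an injective algebra. Strong solidity was proved for the free group factors by Ozawa and Popa \cite{OP10}, for the free Araki-Woods factors by Boutonnet, Houdayer and Vaes \cite{BHV}, for the $q$-Gaussian factors in \cite{Av11,DP23}, and for almost periodic $(U_t)$ by Ding and Tan \cite{DT25}. Isono \cite{Is26} has recently proved it for every $M_q$, in the stronger form that involves stable normalizers.

All of these theorems concern subalgebras with expectation, and in type $\mathrm{III}$ this is a serious restriction. Bikram and Mukherjee \cite{BM20} showed that it cannot simply be dropped. If $\xi\in\CH_\R$ is not fixed by $(U_t)$, then the diffuse abelian algebra $M_\xi$ generated by the corresponding field operator is quasi-split in $M_q$, and so its relative commutant is very large. The same mechanism has since been used for quantum groups \cite{KW22} and for twisted Araki-Woods algebras \cite{CL23}. The paper \cite{BM20} ends with the suggestion that, in the absence of expectations, there may be no way to control relative commutants and normalizers.

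In this paper, we show that they can be controlled, and that the phenomenon found in \cite{BM20} is the only obstruction. Call $B\subseteq M_q$ \emph{amenable in} $M_q$ if multiplication on the algebraic tensor product of $B$ and $M_q'$ is continuous for the minimal norm. Every injective subalgebra has this property, and for subalgebras with expectation it is equivalent to injectivity. Let $B$ be amenable in $M_q$, let $Q$ be the algebra generated by its stable normalizer, and let $z\in B'\cap M_q$ be the largest projection on which the inclusion is quasi-split. We prove in Thm.~\ref{main} that \emph{$z$ is central in $Q$ and $Q(1-z)$ is amenable in $M_q$; moreover, if $B$ is injective, then $(B'\cap M_q)(1-z)$ is exactly the injective summand of $B'\cap M_q$}. In the type $\mathrm{III}$ case we also compute the commutant and the normalizer on $z$. No restriction is placed on $q$ or $(U_t)$, and no expectation or operator valued weight is assumed. To our knowledge the result is new even for $q=0$.

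If $B$ is diffuse and with expectation, then $z=0$, and we obtain a short independent proof of Isono's theorem. The other consequences lie outside the scope of the earlier results. The commutant of any self-adjoint element of a type $\mathrm{III}$ factor $M_q$ is the direct sum of an injective algebra and an algebra $D\vt M_q$ with $D$ abelian. No algebra $M_q\vt N$ has a regular MASA, and none is the crossed product of an injective factor by a strictly outer action of a locally compact group. The method also shows that the Fock representation is the only non-injective factor representation of Hiai's $C^*$-algebra, and it applies to free groups and free quantum groups as well.

As in \cite{OP10,PV14,BHV}, we use amenability to produce normal functionals on a tensor product, and then pass to their square roots. Those papers work with a state that is adapted to the subalgebra, and here there is no such state. We work instead with the whole standard form of $B\vee M_q'$, on which the normalizer acts canonically. We embed this standard form equivariantly in an ultrapower of $L^2(B)\otimes\CF_q$, where $\CF_q$ is the Fock space. Away from $z$, the image consists of tensors of infinite length, and on such tensors the left and right Fock space operators commute. The idea of neglecting tensors of bounded length, rather than compact operators, appears in \cite{Is26}. Other borrowed ingredients are credited where they are used.

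The paper is arranged as follows. In \S\ref{construction}, we recall Hiai's construction and prove the estimates that we need. In \S\ref{splitsection}, we discuss quasi-split and amenable inclusions and construct the embedding of standard forms. In \S\ref{singularsection}, we treat arbitrary representations of the $C^*$-algebra. The main theorem and its consequences are in \S\ref{mainsection}.

\section{Construction and Basic Facts}\label{construction}

We refer to \cite{Hiai} and \cite[\S2]{BM20} for the details of the construction. Inner products are linear in the second variable. Apart from ultrapowers, Hilbert spaces are separable and von Neumann algebras have separable preduals. Representations and inclusions are unital. We write $\odot$, $\mt$ and $\vt$ for the algebraic, minimal and von Neumann tensor products, $\KK$ for the compact operators, and u.c.p. for unital completely positive.

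Fix $-1<q<1$ and a strongly continuous orthogonal representation $(U_t)$ of $\R$ on $\CH_\R$. Write $U_t=A^{it}$ on the complexification of $\CH_\R$. Let $\CH$ be the completion of this complexification for $\langle\xi,\eta\rangle_U=\langle\frac{2}{1+A^{-1}}\xi,\eta\rangle$. Let $\CH_n$ be the completion of $\CH^{\odot n}$ for
\begin{align*}
\langle\xi_1\otimes\cdots\otimes\xi_n,\eta_1\otimes\cdots\otimes\eta_n\rangle_q=\sum_{\tau\in S_n}q^{\mathrm{inv}(\tau)}\prod_{k=1}^n\langle\xi_k,\eta_{\tau(k)}\rangle_U,
\end{align*}
with $\CH_0=\C\Omega$ and $0^0=1$. The $q$-Fock space is $\CF_q=\CF_q(\CH)=\bigoplus_{n\geq0}\CH_n$. Let $E_n$ be the projection onto $\CH_n$, let $E_{\leq n}=E_0+\cdots+E_n$, and put $t^{\mathbf N}=\sum_nt^nE_n$ for $\abs t\leq1$.

For $\xi\in\CH$, the creation operators $c(\xi)f=\xi\otimes f$ and $r(\xi)f=f\otimes\xi$ are bounded, and
\begin{align}
&c(\xi)^*c(\eta)-q\,c(\eta)c(\xi)^*=\langle\xi,\eta\rangle_U1,\label{qccr}\\
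&[c(\xi),r(\eta)]=0,\qquad[c(\xi)^*,r(\eta)]=\langle\xi,\eta\rangle_U\,q^{\mathbf N}.\label{leftright}
\end{align}
Let $\Gamma_q^0$ be the unital $*$-algebra generated by $s(\xi)=c(\xi)+c(\xi)^*$, $\xi\in\CH_\R$. Let $\Gamma_q=\Gamma_q(\CH_\R,U_t)$ be its norm closure and let $M_q=\Gamma_q''$. The vector $\Omega$ is cyclic and separating for $M_q$. The modular conjugation $J$ preserves $\CH$ and satisfies $J(\xi_1\otimes\cdots\otimes\xi_n)=J\xi_n\otimes\cdots\otimes J\xi_1$. Thus
\begin{align}\label{rightfield}
Js(\xi)J=r(J\xi)+r(J\xi)^*,\qquad\xi\in\CH_\R.
\end{align}

\begin{Theorem}[\cite{KSW}]\label{factor}
If $\dim(\CH_\R)\geq2$, then $M_q$ is a non-injective factor. It is of type $\mathrm{III}$ if $(U_t)$ is non-trivial.
\end{Theorem}

Let $m_{k,l}:\CH_k\otimes\CH_l\to\CH_{k+l}$ be the concatenation map. It is well known (see \cite{Bo99,No04}) that
\begin{align}\label{concat}
\norm{m_{k,l}}^2\leq C_q:=\prod_{j\geq1}(1-\abs q^j)^{-1},
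\end{align}
and that
\begin{align}\label{shuffle}
m_{k,l}^*(\xi_1\otimes\cdots\otimes\xi_{k+l})=\sum_{\abs I=l}q^{i(I)}\,\xi_{I^c}\otimes\xi_I.
\end{align}
Here $I\subseteq\{1,\dots,k+l\}$, the tensor $\xi_I$ is the product of the $\xi_a$, $a\in I$, in increasing order, and $i(I)=\#\{(a,b):a<b,\ a\in I,\ b\notin I\}$. Reversing the order of the factors defines a unitary $w_n$ on $\CH_n$.

Let $L_i:\CH_i\otimes\CF_q\to\CF_q$ be concatenation, so that $\norm{L_i}^2\leq C_q$. For $\alpha\in\CH_i$, put $c(\alpha)f=L_i(\alpha\otimes f)$. Define
\begin{align*}
\Lambda_{ij}(Y)=L_i(Y\otimes1)L_j^*,\qquad Y\in\BB(\CH_j,\CH_i).
\end{align*}
Then $\norm{\Lambda_{ij}}_{cb}\leq C_q$, and $\Lambda_{ij}$ sends the rank one operator $\langle\beta,\cdot\rangle_q\,\alpha$ to $c(\alpha)c(\beta)^*$. Let $\CT_d$ be the span of the operators $c(\alpha)c(\beta)^*$, where $\alpha,\beta$ are simple tensors whose lengths add up to at most $d$. By Eq.~\eqref{qccr}, $\CT_d\CT_e\subseteq\CT_{d+e}$. Hence $\Gamma_q^0\subseteq\bigcup_d\CT_d$, and the norm closure $\CT$ of this union is the unital $C^*$-algebra generated by the left creation operators.

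The next lemma recovers the normally ordered coefficients of an operator. It is a version of the estimates behind the metric approximation property in \cite{Av11,ABW}.

\begin{Lemma}\label{coefficients}
There are a constant $D_q$ and normal maps $X_{ij}:\BB(\CF_q)\to\BB(\CH_j,\CH_i)$ with $\norm{X_{ij}}_{cb}\leq D_q$ such that the following holds. For $x\in\CT_d$, the operators $X_{ij}(x)$ have finite rank, they vanish when $i+j>d$, and
\begin{align*}
x=\sum_{i+j\leq d}\Lambda_{ij}(X_{ij}(x)).
\end{align*}
\end{Lemma}

\begin{proof}
Put
\begin{align*}
X_{ij}(x)=\sum_{l=0}^{\min(i,j)}(-1)^lq^{l(l-1)/2}\,m_{i-l,l}\big(E_{i-l}xE_{j-l}\otimes w_l\big)m_{j-l,l}^*.
\end{align*}
This map is normal. By Eq.~\eqref{concat}, its completely bounded norm is at most $D_q=C_q\sum_{l\geq0}\abs q^{l(l-1)/2}$.

Let $x=\Lambda_{ab}(Y)$. It suffices to show that $X_{ab}(x)=Y$ and that all other $X_{ij}(x)$ vanish. The only non-zero blocks of $x$ are $E_{a+k}xE_{b+k}=m_{a,k}(Y\otimes1)m_{b,k}^*$, $k\geq0$. So $X_{ij}(x)=0$ unless $(i,j)=(a+n,b+n)$ with $n\geq0$. In that case, associativity of concatenation gives
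\begin{align*}
X_{ij}(x)=m_{a,n}(Y\otimes Z_n)m_{b,n}^*,\qquad Z_n=\sum_{l=0}^n(-1)^lq^{l(l-1)/2}m_{n-l,l}(1\otimes w_l)m_{n-l,l}^*.
\end{align*}
Clearly $Z_0=1$. For $n\geq1$, Eq.~\eqref{shuffle} gives
\begin{align*}
Z_n(\xi_1\otimes\cdots\otimes\xi_n)=\sum_{I\subseteq\{1,\dots,n\}}(-1)^{\abs I}q^{i(I)+\abs I(\abs I-1)/2}\,\xi_{I^c}\otimes w_{\abs I}\xi_I.
\end{align*}
If $n\notin I$, then $I$ and $I\cup\{n\}$ contribute the same tensor with opposite signs. The powers of $q$ also agree, because $i(I\cup\{n\})=i(I)-\abs I$. Thus $Z_n=0$.
\end{proof}

\begin{Lemma}\label{commutators}
For $x\in\CT$ and $y\in\Gamma_q$, one has $\lim_n\norm{[x,JyJ](1-E_{\leq n})}=0$.
\end{Lemma}

\begin{proof}
By density, assume that $x\in\CT_d$ and $y\in\Gamma_q^0$. By Eq.~\eqref{leftright} and \eqref{rightfield}, the commutator is a finite sum of terms $a\,q^{\mathbf N}b$, where $a,b$ are scalar multiples of products of creation and annihilation operators. Each $b$ changes the length by a fixed amount, so each term has norm $O(\abs q^n)$ on the range of $1-E_{\leq n}$ for large $n$.
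\end{proof}

Finally, we recall the Ornstein-Uhlenbeck maps \cite{Hiai} and their usual dilation. Let $\widetilde\CF_q=\CF_q(\CH\oplus\CH)$. There is a normal representation $\iota$ of $M_q$ on $\widetilde\CF_q$ with $\iota(s(\xi))=s(\xi\oplus0)$. For $0\leq t\leq1$, let $W_t:\CF_q\to\widetilde\CF_q$ be the isometry that applies $\xi\mapsto t\xi\oplus\sqrt{1-t^2}\,\xi$ to every tensor factor. Put
\begin{align}\label{dilation}
T_t(x)=W_t^*\iota(x)W_t,\quad x\in M_q,\qquad\text{and note that}\quad W_1^*W_t=t^{\mathbf N}.
\end{align}
The map $T_t$ is normal and u.c.p., and it multiplies Wick words of length $n$ by $t^n$. So it preserves $\Gamma_q$ and $M_q$, and $T_1=\id$. As $t\to1$, we have $T_t(x)\to x$ in norm for $x\in\Gamma_q$ and $\sigma$-weakly for $x\in M_q$. Since $c(\xi\oplus0)^*W_t=tW_tc(\xi)^*$, normal ordering gives
\begin{align}\label{OU}
T_t(x)=\sum_{i,j\geq0}t^{i+j}\Lambda_{ij}(X_{ij}(x)),\qquad x\in\Gamma_q^0.
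\end{align}

\section{Split and Amenable Inclusions}\label{splitsection}

Nothing in this section is specific to Hiai's algebras. For background on split inclusions, see \cite{DL83,F02} and \cite[\S3]{BM20}. It is convenient to allow one of the two commuting algebras to be represented non-normally. So let $M$ be a von Neumann algebra and let $\Gamma\subseteq M$ be a weakly dense unital $C^*$-subalgebra.

\begin{Definition}\label{pairs}
A \emph{pair} $(B,\pi)$ over $\Gamma$ consists of a representation $\pi:\Gamma\to\BB(\CL)$ and a von Neumann algebra $B\subseteq\pi(\Gamma)'$. Let $\sigma$ be the representation $b\otimes x\mapsto b\pi(x)$ of $B\odot\Gamma$, and let $P=B\vee\pi(\Gamma)''$. The pair is
\begin{enumerate}
\item \emph{amenable}, if $\sigma$ extends to $B\mt\Gamma$;
\item \emph{quasi-split}, if $\sigma$ extends to a normal representation of $B\vt M$;
\item \emph{singular}, if no non-zero subrepresentation of $\sigma$ extends to a normal representation of $B\vt M$.
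\end{enumerate}
The \emph{normalizer} of the pair is the group of unitaries $u\in\pi(\Gamma)'$ with $uBu^*=B$.
\end{Definition}

\begin{Lemma}\label{splitpart}
Let $(B,\pi)$ be a pair.
\begin{enumerate}
\item There is a largest projection $z\in P'$ such that $\sigma(\cdot)z$ extends normally to $B\vt M$. It commutes with the normalizer. The restriction of the pair to $(1-z)\CL$ is singular.
\item Suppose that the pair is amenable and singular. Let $\xi,\eta$ be vectors in any representation of $B\mt\Gamma$. If the vector functional of $\xi$ is $\omega\circ\sigma$ for some $\omega\in P_*^+$, and that of $\eta$ extends normally to $B\vt M$, then $\langle\xi,\eta\rangle=0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) The closed span of a family of subrepresentations is equivalent to a subrepresentation of their direct sum. So the span of all the normal subrepresentations is normal, and we let $z$ be the projection onto it. If $u$ is in the normalizer, then $\Ad u\otimes\id$ is an automorphism of $B\vt M$, so $uzu^*$ also defines a normal subrepresentation. Applying this to $u$ and $u^*$ gives $uzu^*=z$. The last assertion follows from maximality.

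(2) The cyclic representation generated by $\xi$ is contained in a multiple of $\sigma$, and the one generated by $\eta$ is normal. By singularity they are disjoint. The orthogonal projection from one cyclic subspace to the other is an intertwiner, so it is zero.
\end{proof}

\begin{Definition}\label{inclusions}
Let $B\subseteq\CM\subseteq\BB(\CL)$ be von Neumann algebras. Apply Defn.~\ref{pairs} with $\Gamma=M=\CM'$ and $\pi=\id$. If the pair is amenable, we say that $B$ is \emph{amenable in} $\CM$. If it is quasi-split, we say that $B\subseteq\CM$ is \emph{quasi-split}. The projection of Lemma~\ref{splitpart} is denoted by $z(B)\in B'\cap\CM$. For a projection $p\in B'\cap\CM$, we say that $Bp$ is amenable in $\CM$ if $b\otimes y\mapsto byp$ is continuous on $B\mt\CM'$.
\end{Definition}

For $\CM$ in standard form, this is the notion of quasi-split inclusion used in \cite{F02,BM20}. It says that the $B$-$\CM$ bimodule $L^2(\CM)$ is contained in a multiple of the coarse bimodule, while amenability says that it is weakly contained in the coarse bimodule.

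We will use two standard facts (see \cite{Co76} and \cite[Ch.~3 and 9]{BO08}). First, a von Neumann algebra $B$ is injective if and only if multiplication is continuous on $B\mt B'$. In particular, $B$ is injective if and only if $B'$ is, and every pair $(B,\pi)$ with $B$ injective is amenable. The second fact follows from Arveson's extension theorem.

\begin{Lemma}\label{arveson}
Let $\mathfrak A_1\subseteq\BB(\CK)$ and $\mathfrak A_2$ be unital $C^*$-algebras with commuting representations $\pi_1,\pi_2$, whose product is continuous on $\mathfrak A_1\mt\mathfrak A_2$. Then $\pi_1$ extends to a u.c.p. map $\BB(\CK)\to\pi_2(\mathfrak A_2)'$.
\end{Lemma}

For subalgebras with expectation, the notions above reduce to the familiar ones.

\begin{Lemma}\label{expectation}
Let $\CM$ be in standard form and let $B\subseteq\CM$ be with expectation.
\begin{enumerate}
\item If $B$ is amenable in $\CM$, then $B$ is injective.
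\item If $B$ is diffuse, then $z(B)=0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\mathbb E:\CM\to B$ be a faithful normal conditional expectation.

(1) Lemma~\ref{arveson} gives a u.c.p. map $\BB(L^2(\CM))\to\CM$ that fixes $B$. Compose it with $\mathbb E$.

(2) By \cite[Lemma 2.1]{HU16}, $B$ has a faithful normal state $\psi$ with diffuse centralizer. Choose unitaries $u_n$ in this centralizer that tend weakly to $0$. The vector $\xi$ of the natural cone that represents $\psi\circ\mathbb E$ satisfies $u_nJ_\CM u_nJ_\CM\xi=\xi$. Since $u_n\otimes J_\CM u_nJ_\CM\to0$ $\sigma$-weakly in $B\vt\CM'$, we get
\begin{align*}
\norm{z(B)\xi}^2=\langle\xi,u_nJ_\CM u_nJ_\CM z(B)\xi\rangle\longrightarrow0.
\end{align*}
As $\xi$ is separating for $\CM$, it follows that $z(B)=0$.
\end{proof}

We now prepare the substitute for a conditional expectation. For a von Neumann algebra $\CN$, let $(L^2(\CN),J_\CN,\mathfrak P_\CN)$ be its standard form \cite{Ha75}. Each $\omega\in\CN_*^+$ is the vector functional of a unique $\omega^{1/2}\in\mathfrak P_\CN$. Each automorphism $\alpha$ is implemented by the unitary $U_\alpha$ given by $U_\alpha\omega^{1/2}=(\omega\circ\alpha^{-1})^{1/2}$.

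Fix a free ultrafilter $\CU$ on $\N$. An operator on a Hilbert space $\CK$ acts termwise on the ultrapower $\CK_\CU$, and we denote this action by the same symbol. We need the following theorem of Raynaud \cite{Ra02} (see also \cite[\S3]{AH14}). \emph{Let $\CN^\CU$ be the von Neumann algebra on $L^2(\CN)_\CU$ generated by the bounded sequences in $\CN$. Then $\CN^\CU$ is in standard form, with conjugation $J_\CN$ and cone $(\mathfrak P_\CN)_\CU$. Its predual is the Banach space ultrapower $(\CN_*)_\CU$, under the pairing $\lim_\CU\psi_k(x_k)$.}

The support projection argument below is familiar from the theory of the weak expectation property (compare \cite{AHW}). What matters for us is that the resulting isometry is equivariant.

\begin{Proposition}\label{embedding}
Let $\CN$ and $P$ be von Neumann algebras, let $\FB\subseteq\CN$ be a unital $C^*$-subalgebra, and let $\sigma:\FB\to P$ be a unital $*$-homomorphism with weakly dense range. Let $\Theta_k:\CN\to P$ be normal complete contractions such that $\Theta_k(y)\to\sigma(y)$ $\sigma$-weakly for $y\in\FB$. Then there is an isometry $V:L^2(P)\to L^2(\CN)_\CU$ with the following properties.
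\begin{enumerate}
\item $V\sigma(y)=yV$ for $y\in\FB$, and $VJ_P=J_\CN V$.
\item If $\alpha$ and $\beta$ are automorphisms of $\CN$ and $P$ with $\Theta_k\circ\alpha=\beta\circ\Theta_k$ for all $k$, then $VU_\beta=U_\alpha V$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $\Theta:\CN^\CU\to P$ be the adjoint of $P_*\ni\omega\mapsto(\omega\circ\Theta_k)_k\in(\CN_*)_\CU$. It is normal, and it sends a bounded sequence $(x_k)$ to $\lim_\CU\Theta_k(x_k)$. By Kaplansky's density theorem it is completely contractive. Regard $\FB$ as an algebra of constant sequences. Then $\Theta=\sigma$ on $\FB$. Hence $\Theta$ is u.c.p., and its multiplicative domain contains $\FB$. By normality, the multiplicative domain also contains the weak closure $\overline\FB$ of $\FB$ in $\CN^\CU$.

Let $p$ be the smallest projection with $\Theta(p)=1$. Then $\Theta=\Theta(p\cdot p)$, and $\Theta$ is faithful on $p\CN^\CU p$. For a unitary $u\in\FB$ we have $\Theta(upu^*)=1$, so $p\leq upu^*$. Thus $p$ commutes with $\FB$. It follows that $\Theta$ restricts to an isomorphism of $\overline\FB p$ onto $P$. Let $j$ be its inverse. Then $j(\sigma(y))=yp$ for $y\in\FB$, and $j\circ\Theta$ is a faithful normal conditional expectation of $p\CN^\CU p$ onto $j(P)$.

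The algebra $p\CN^\CU p$ is in standard form on the range of $pJ_\CN pJ_\CN$, with the restricted conjugation and cone \cite{Ha75}. Fix a faithful normal state $\psi$ on $P$ and define an isometry by
\begin{align*}
Vx\psi^{1/2}=j(x)(\psi\circ\Theta)^{1/2},\qquad x\in P.
\end{align*}
Then $V\sigma(y)=yV$ for $y\in\FB$, and $V^*aV=\Theta(a)$ for $a\in\CN^\CU$. Since $j(P)$ is the range of an expectation that preserves $\psi\circ\Theta$, Takesaki's theorem gives $VJ_P=J_\CN V$. This proves (1).

It also follows that $V$ maps each vector $xJ_PxJ_P\psi^{1/2}$ into $(\mathfrak P_\CN)_\CU$. These vectors are dense in $\mathfrak P_P$. Together with $V^*aV=\Theta(a)$, this shows that
\begin{align*}
V\omega^{1/2}=(\omega\circ\Theta)^{1/2}\qquad\text{for every }\omega\in P_*^+.
\end{align*}
In other words, $V\omega^{1/2}=(\xi_k)$, where $\xi_k\in\mathfrak P_\CN$ is any bounded sequence whose vector functionals satisfy $\lim_\CU\norm{\omega_{\xi_k}-\omega\circ\Theta_k}=0$. If $\alpha,\beta$ are as in (2), then $\omega\circ\Theta_k\circ\alpha^{-1}=\omega\circ\beta^{-1}\circ\Theta_k$. So $(U_\alpha\xi_k)$ is such a sequence for $\omega\circ\beta^{-1}$, that is, $U_\alpha V\omega^{1/2}=VU_\beta\omega^{1/2}$. Since $\mathfrak P_P$ spans $L^2(P)$, (2) follows.
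\end{proof}

\section{Singular Pairs}\label{singularsection}

In this section, all pairs are over $\Gamma_q\subseteq M_q$. We first show that an arbitrarily small amount of Ornstein-Uhlenbeck smoothing makes an amenable pair normal. This is an analogue of Haagerup's description \cite{Ha79} of the positive definite functions associated with the reduced $C^*$-algebra of a free group. Note that $T_t$ need not be compact in any sense, because $\CH$ may be infinite dimensional.

\begin{Proposition}\label{smoothing}
Let $(B,\pi)$ be an amenable pair and let $0\leq t<1$. Then $\sigma\circ(\id\otimes T_t)$ extends from $B\mt\Gamma_q$ to a normal u.c.p. map $\Theta_t:B\vt M_q\to P$.
\end{Proposition}

\begin{proof}
Let $\omega$ be a normal state on $P$. Extend $\omega\circ\sigma$ to a state $\widetilde\omega$ on $B\mt\BB(\CF_q)$. Its restriction to $B$ is normal. By the Cauchy-Schwarz inequality, $b\mapsto\widetilde\omega(b\otimes x)$ is then normal for each $x\in\BB(\CF_q)$. Define functionals on $B\mt\KK(\CF_q)$ by
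\begin{align*}
f_{ij}(b\otimes Y)=\widetilde\omega\big(b\otimes\Lambda_{ij}(E_iYE_j)\big),\qquad\norm{f_{ij}}\leq C_q.
\end{align*}
Let $e_n$ be finite rank projections increasing to $1$. The projections $1\otimes e_n$ form an approximate unit of $B\mt\KK(\CF_q)$. So $f_{ij}$ is the norm limit of the functionals $f_{ij}((1\otimes e_n)\cdot(1\otimes e_n))$, and each of these is normal on $B\vt\BB(\CF_q)$. Hence $f_{ij}$ extends to a normal functional on $B\vt\BB(\CF_q)$ of the same norm.

By Eq.~\eqref{OU}, we have on $B\odot\Gamma_q^0$ the identity
\begin{align*}
\omega\circ\sigma\circ(\id\otimes T_t)=\sum_{i,j\geq0}t^{i+j}f_{ij}\circ(\id\otimes X_{ij}).
\end{align*}
By Lemma~\ref{coefficients}, the terms on the right are normal functionals on $B\vt M_q$ of norm at most $C_qD_qt^{i+j}$. The series therefore converges in norm, and its sum is a normal extension of the left side. By Kaplansky's density theorem, this extension is a state. We obtain a bounded linear map $P_*\to(B\vt M_q)_*$. Its adjoint $\Theta_t$ is normal and extends $\sigma\circ(\id\otimes T_t)$, and it is u.c.p. by density.
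\end{proof}

The next lemma is our criterion for amenability. Its proof removes a polynomial loss by taking powers, as in \cite{CHH}.

\begin{Lemma}\label{criterion}
Let $(Q,\pi)$ be a pair. Suppose that $\pi$ extends to a u.c.p. map $\Phi: \CT\to Q'$. Then the pair is amenable. If $\pi$ extends to a normal representation of $M_q$, then $b\otimes x\mapsto b\pi(x)$ is continuous on $Q\mt M_q$.
\end{Lemma}

\begin{proof}
Fix $i,j$, and let $L:(\CH_i\oplus\CH_j)\otimes\CF_q\to\CF_q$ be the row $(L_i,L_j)$. The map
\begin{align*}
\Psi:\KK(\CH_i\oplus\CH_j)\to Q',\qquad\Psi(Z)=\Phi(L(Z\otimes1)L^*),
\end{align*}
is well defined, since $L(Z\otimes1)L^*\in\CT$ for $Z$ of rank one. It is completely positive and has norm at most $2C_q$. So $b\otimes Z\mapsto b\Psi(Z)$ has norm at most $2C_q$ for the maximal tensor norm. This norm equals the minimal one, as the compact operators are nuclear. On the corner $\KK(\CH_j,\CH_i)$, the map $\Psi$ is $\Phi\circ\Lambda_{ij}$.

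Let $y\in Q\odot(\Gamma_q^0\cap\CT_d)$. Expand $y$ by Lemma~\ref{coefficients} and apply this bound to each $(\id\otimes X_{ij})(y)$. We obtain
\begin{align*}
\norm{\sigma(y)}\leq2C_qD_q(d+1)^2\norm y_{\min}.
\end{align*}
The same inequality for $(y^*y)^n$ reads $\norm{\sigma(y)}^{2n}\leq2C_qD_q(2nd+1)^2\norm y_{\min}^{2n}$. Letting $n\to\infty$ gives $\norm{\sigma(y)}\leq\norm y_{\min}$. So the pair is amenable.

Now suppose that $\pi$ is normal. The contractions of Prop.~\ref{smoothing} then satisfy $\Theta_t(b\otimes x)=b\pi(T_t(x))$ for all $b\in Q$ and $x\in M_q$. Letting $t\to1$ proves the last assertion.
\end{proof}

\begin{Theorem}\label{singular}
Let $(B,\pi)$ be an amenable singular pair, and let $Q$ be the von Neumann algebra generated by its normalizer. Then the pair $(Q,\pi)$ is amenable, and in fact satisfies the hypothesis of Lemma~\ref{criterion}. If $B$ is injective, then so is $B'\cap\pi(\Gamma_q)'$.
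\end{Theorem}

\begin{proof}
\emph{Step 1: the embedding.} Let $\FB=B\mt\Gamma_q$, and let $\CN=B\vt M_q$ act in standard form on $L^2(B)\otimes\CF_q$. Choose $t_k\uparrow1$. The maps $\Theta_{t_k}$ of Prop.~\ref{smoothing} converge pointwise to $\sigma$ on $\FB$. So Prop.~\ref{embedding} gives an isometry
\begin{align*}
V:L^2(P)\longrightarrow(L^2(B)\otimes\CF_q)_\CU.
\end{align*}
Let $u$ be in the normalizer. It induces automorphisms $\alpha_u$ of $B$ and $\beta_u$ of $P$. Since $u$ commutes with $\pi(\Gamma_q)$, we have $\Theta_t\circ(\alpha_u\otimes\id)=\beta_u\circ\Theta_t$ on $\FB$, and hence on $\CN$. Therefore, with $P$ acting on $L^2(P)$,
\begin{align}\label{intertwining}
\begin{aligned}
Vb\pi(x)&=(b\otimes x)V,\\
VJ_Pb\pi(x)J_P&=(J_BbJ_B\otimes JxJ)V,\\
VU_{\beta_u}&=(U_{\alpha_u}\otimes1)V,
\end{aligned}
\end{align}
for all $b\in B$ and $x\in\Gamma_q$.

\emph{Step 2: the image has infinite length.} We claim that
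\begin{align}\label{infinity}
(1\otimes E_n)V=0\qquad\text{for all }n\geq0.
\end{align}
Let $\zeta\in L^2(P)$, let $\omega\in P_*^+$ be its vector functional, and put $\xi=V\zeta$. Let $\FB$ act on $(L^2(B)\otimes\widetilde\CF_q)_\CU$ through $\id\otimes\iota$. By Eq.~\eqref{dilation} and \eqref{intertwining}, the vector functional of $(1\otimes W_t)\xi$ is
\begin{align*}
y\longmapsto\langle\xi,(\id\otimes T_t)(y)\xi\rangle=\omega\big(\sigma((\id\otimes T_t)(y))\big),\qquad y\in\FB.
\end{align*}
For $t=1$, this is $\omega\circ\sigma$. For $t=\frac12$, it extends normally to $\CN$ by Prop.~\ref{smoothing}. The pair is singular, so Lemma~\ref{splitpart}(2) and Eq.~\eqref{dilation} give
\begin{align*}
0=\langle(1\otimes W_1)\xi,(1\otimes W_{1/2})\xi\rangle=\langle\xi,(1\otimes2^{-\mathbf N})\xi\rangle\geq2^{-n}\norm{(1\otimes E_n)\xi}^2.
\end{align*}
This proves the claim.

\emph{Step 3: the normalizer.} Define a u.c.p. map $\Phi:\CT\to\BB(L^2(P))$ by
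\begin{align*}
\Phi(x)=V^*(1\otimes x)V.
\end{align*}
By Eq.~\eqref{intertwining}, $\Phi$ extends $\pi$, and its range commutes with $J_PBJ_P$ and with every $U_{\beta_u}$. For $x\in\CT$, $y\in\Gamma_q$ and any $n$, Eq.~\eqref{intertwining} and \eqref{infinity} give
\begin{align*}
[\Phi(x),J_P\pi(y)J_P]=V^*\big(1\otimes[x,JyJ](1-E_{\leq n})\big)V.
\end{align*}
By Lemma~\ref{commutators}, this commutator is zero. Hence the range of $\Phi$ commutes with $J_PPJ_P$, and so it is contained in $P$. It is moreover fixed pointwise by every $\beta_u$. Regarding $P$ again as an algebra on $\CL$, we conclude that $\Phi(\CT)\subseteq P\cap Q'$. By Lemma~\ref{criterion}, the pair $(Q,\pi)$ is amenable.

\emph{Step 4: the commutant.} The algebra $Q$ contains both $B$ and $P'=B'\cap\pi(\Gamma_q)'$. If $B$ is injective, then multiplication $P'\mt B\to Q$ is continuous. By Step 3, multiplication
\begin{align*}
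P'\mt B\mt\Gamma_q\longrightarrow Q\mt\Gamma_q\longrightarrow\BB(\CL)
\end{align*}
is therefore continuous. By Lemma~\ref{arveson}, the identity of $P'$ extends to a u.c.p. map from $\BB(\CL)$ to $\sigma(\FB)'=P'$. Thus $P'$ is injective.
\end{proof}

The theorem is already of interest when $B=\C1$.

\begin{Corollary}\label{representations}
Every representation of $\Gamma_q$ is the direct sum of one that extends normally to $M_q$ and one that generates an injective von Neumann algebra. If $\dim(\CH_\R)\geq2$, then the Fock representation is the only non-injective factor representation of $\Gamma_q$, up to quasi-equivalence. Every $*$-isomorphism between two such $C^*$-algebras, for any parameters and orthogonal representations, extends to an isomorphism of the associated factors.
\end{Corollary}

\begin{proof}
For the first assertion, apply Lemma~\ref{splitpart}(1) and Thm.~\ref{singular} with $B=\C1$. The second follows from Thm.~\ref{factor}. For the third, compose the isomorphism with the Fock representation of the second algebra. This is a non-injective factor representation of the first algebra.
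\end{proof}

\section{The relative commutant and the normalizer of $B$}\label{mainsection}

We now assume that $\dim(\CH_\R)\geq2$. Following \cite{BHV}, the \emph{stable normalizer} of an inclusion $B\subseteq\CM$ is
\begin{align*}
s\CN_\CM(B)=\{x\in\CM:xBx^*\subseteq B\text{ and }x^*Bx\subseteq B\}.
\end{align*}
Its unitary elements form the usual normalizer $\CN_\CM(B)$. The subalgebra $B$ is \emph{regular} if $\CN_\CM(B)''=\CM$. The following is the main result of the paper. The case $\CK=\C$ is the one described in the introduction.

\begin{Theorem}\label{main}
Let $\CM=M_q\vt\BB(\CK)$ act on $\CF_q\otimes\CK$. Let $B\subseteq\CM$ be any von Neumann subalgebra that is amenable in $\CM$, for instance any injective one. Put $Q=s\CN_\CM(B)''$, and let $z=z(B)$ be the largest projection in $B'\cap\CM$ on which the inclusion is quasi-split.
\begin{enumerate}
\item The projection $z$ is central in $Q$, and $Q(1-z)$ is amenable in $\CM$.
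\item If $B$ is injective, then $(B'\cap\CM)(1-z)$ is injective.
\item The algebra $(B'\cap\CM)z$ has no non-zero injective direct summand.
\item Suppose that $(U_t)$ is non-trivial and $z\neq0$. Then there is an isomorphism $z\CM z\cong\BB(L^2(Bz))\vt M_q$ under which
\begin{align*}
Bz=Bz\otimes1,\qquad(B'\cap\CM)z=(Bz)'\vt M_q,\qquad Qz=F\vt M_q,
\end{align*}
where $F$ is a von Neumann algebra of type $\mathrm I$.
\end{enumerate}
In particular, an injective subalgebra is quasi-split if and only if its relative commutant has no non-zero injective direct summand.
\end{Theorem}

\begin{proof}
We first prove (2), together with (1) for the usual normalizer. Conjugate by $J\otimes J_\CK$, where $J_\CK$ is any conjugation of $\CK$. This preserves all the notions involved, so we may replace $\CM$ by $\pi(M_q)'$, where $\pi(x)=x\otimes1$. Then $(B,\pi)$ is an amenable pair over $\Gamma_q$, with normalizer $\CN_\CM(B)$. Since $\pi$ is normal, the projection that Lemma~\ref{splitpart} attaches to this pair is $z$. So $z$ commutes with $\CN_\CM(B)$, and the restriction of the pair to the range of $1-z$ is amenable and singular. Each $u(1-z)$ with $u\in\CN_\CM(B)$ belongs to the normalizer of the restricted pair. By Thm.~\ref{singular} and Lemma~\ref{criterion}, the algebra $\CN_\CM(B)''(1-z)$ is amenable in $\CM$, and (2) holds.

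We pass to the stable normalizer by amplification (compare \cite[\S3]{BHV}). Put
\begin{align*}
B_1=B\vt\BB(\ell^2),\qquad B_2=B_1\oplus B_1\subseteq\CM_2:=\CM\vt\BB(\ell^2)\vt M_2(\C),
\end{align*}
where $B_2$ sits on the diagonal. By Lemma~\ref{arveson}, $\pi$ extends to a u.c.p. map $\CT\to B'$. Since $B'\otimes1\otimes 1\subseteq B_2'$, Lemma~\ref{criterion} shows that $B_2$ is amenable in $\CM_2$. The algebra $Q_2=\CN_{\CM_2}(B_2)''$ contains $B_2$ and the flip of the two summands. So $Q_2=Q_0\vt\BB(\ell^2)\vt M_2(\C)$ for some $B\subseteq Q_0\subseteq\CM$. As $z(B_2)$ commutes with $Q_2$, it has the form $z_0\otimes1\otimes 1$. Normality of the multiplication map is preserved under amplification and under restriction, so $z_0=z$. By the first paragraph, $z$ commutes with $Q_0$, and $Q_0(1-z)$ is amenable in $\CM$. As $z\in B'\cap\CM\subseteq Q$, it remains for (1) to check that $Q\subseteq Q_0$.

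Let $x\in s\CN_\CM(B)$ have polar decomposition $x=v\abs x$. Then $\abs x\in B$. The partial isometry $v$ is the strong$^*$ limit of $x(\abs x+\varepsilon)^{-1}$, so it also lies in $s\CN_\CM(B)$. The projections $v^*v\otimes1$ and $vv^*\otimes1$ are equivalent in $B_1$ to their central supports $e$ and $f$. Choose partial isometries $a,b\in B_1$ with
\begin{align*}
b^*b=e,\qquad bb^*=v^*v\otimes1,\qquad a^*a=vv^*\otimes1,\qquad aa^*=f.
\end{align*}
Then $v_1=a(v\otimes1)b$ stably normalizes $B_1$, and $v_1^*v_1=e$, $v_1v_1^*=f$. Since $e$ and $f$ are central in $B_1$, the matrix
\begin{align*}
\begin{pmatrix}1-f&v_1\\v_1^*&1-e\end{pmatrix}
\end{align*}
is a self-adjoint unitary that normalizes $B_2$. Hence $v\otimes1=a^*v_1b^*\in Q_0\vt\BB(\ell^2)$, and $x\in Q_0$. This proves (1).

For the rest, return to the original picture, in which $\CM'\cong M_q'$, and let $P=B\vee\CM'$. The algebra $Pz$ is a normal quotient of $B\vt M_q'$. Since $M_q$ is a factor, the center of $B\vt M_q'$ is $\mathcal Z(B)\otimes1$. Thus multiplication gives an isomorphism
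\begin{align}\label{tensorsplitting}
Bz\vt M_q'\cong Pz.
\end{align}
Every non-zero direct summand of the left side has a conditional expectation onto a copy of $M_q'$, so it is not injective by Thm.~\ref{factor}. Passing to commutants gives (3).

If $(U_t)$ is non-trivial, then both sides of Eq.~\eqref{tensorsplitting} are of type $\mathrm{III}$. The isomorphism is then spatial, with $Bz\vt M_q'$ acting on $L^2(Bz)\otimes\CF_q$ (as in \cite{DL83}). Taking commutants gives the descriptions of $z\CM z$ and $(B'\cap\CM)z$. The algebra $Qz$ contains $Bz\vee(B'\cap\CM)z=\mathcal Z(Bz)'\vt M_q$, and in particular it contains $1\otimes M_q$. By the splitting theorem of Ge and Kadison \cite{GK96}, a subalgebra of $\BB(L^2(Bz))\vt M_q$ that contains the factor $1\otimes M_q$ has the form $F\vt M_q$. Here $F\supseteq\mathcal Z(Bz)'$, so $F'$ is abelian and $F$ is of type $\mathrm I$. This proves (4).
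\end{proof}

We first recover the known theorem.

\begin{Corollary}[Isono \cite{Is26}]\label{isono}
If $B\subseteq M_q$ is diffuse, injective and with expectation, then $s\CN_{M_q}(B)''$ is injective.
\end{Corollary}

\begin{proof}
By Lemma~\ref{expectation}(2) and Thm.~\ref{main}, the algebra $Q=s\CN_{M_q}(B)''$ is amenable in $M_q$. A modular group that preserves $B$ also preserves $Q$, so $Q$ is with expectation by Takesaki's theorem. Now use Lemma~\ref{expectation}(1).
\end{proof}

The next two statements involve no expectation. The first describes the commutant of every self-adjoint element of $M_q$, and is immediate from parts (2) and (4) of Thm.~\ref{main}.

\begin{Corollary}\label{abelian}
Suppose that $(U_t)$ is non-trivial, and let $B\subseteq M_q$ be any abelian von Neumann subalgebra. With $z=z(B)$, one has
\begin{align*}
B'\cap M_q\cong(Bz\vt M_q)\oplus R,
\end{align*}
where $R$ is injective and either summand may be zero. If $z\neq0$, then $Bz$ is contained in a type $\mathrm I$ subfactor of $zM_qz$.
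\end{Corollary}

\begin{Corollary}\label{regular}
Let $N$ be any von Neumann algebra, and let $B\subseteq M_q\vt N$ be a regular injective subalgebra. Then $B'\cap(M_q\vt N)$ has no non-zero injective direct summand. In particular, $M_q\vt N$ has no regular MASA and no regular irreducible injective subfactor. It is not the crossed product of an injective factor by a strictly outer action of a locally compact group.
\end{Corollary}

\begin{proof}
Let $N$ act on $\CK$, let $\CM=M_q\vt\BB(\CK)$, and put $\widehat B=B\vee(1\otimes N')\subseteq\CM$. The algebra $B$ is hyperfinite \cite{Co76}. Averaging over its unitaries therefore gives a conditional expectation $\mathbb E$, not necessarily normal, from $\BB(\CF_q)\vt N$ onto $B'\cap(\BB(\CF_q)\vt N)=\widehat B'$. The u.c.p. map $x\mapsto\mathbb E(x\otimes1)$ sends $\BB(\CF_q)$ into $\widehat B'$, and it sends $y\in M_q'$ to $y\otimes1$. After conjugating by $J\otimes J_\CK$, Lemma~\ref{criterion} shows that $\widehat B$ is amenable in $\CM$.

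Every unitary of $M_q\vt N$ that normalizes $B$ also normalizes $\widehat B$. Hence $\CN_\CM(\widehat B)''\supseteq M_q\otimes1$. By Thm.~\ref{main}(1), the projection $z=z(\widehat B)$ commutes with $M_q\otimes1$, so it lies in $1\otimes\BB(\CK)$. Moreover, $(M_q\otimes1)(1-z)$ is amenable in $\CM$. If $z\neq1$, this means that multiplication is continuous on $M_q\mt M_q'$, which contradicts Thm.~\ref{factor}. So $z=1$, and Thm.~\ref{main}(3) applies to $\widehat B'\cap\CM=B'\cap(M_q\vt N)$.

The remaining assertions are special cases. For the last one, recall that a factor is regular in each of its crossed products, and that strict outerness means that it is irreducible there.
\end{proof}

Quasi-split subalgebras also occur naturally in free quantum group factors \cite{KW22}. We end by showing that our dichotomy holds there too. Condition (ii) below is a liftable form of the Akemann-Ostrand property (see \cite{Oz04,Is15}). It fails for $\Gamma_q$ in general when $\CH_\R$ is infinite dimensional (see \cite{Is26}), so the next theorem does not contain Thm.~\ref{main}.

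\begin{Theorem}\label{general}
Let $M$ be a von Neumann algebra in standard form, with conjugation $J$, and let $\Gamma\subseteq M$ be a weakly dense unital $C^*$-subalgebra. Assume the following.
\begin{enumerate}
\item[(i)] There are normal finite rank complete contractions $\phi_k:M\to\Gamma$ such that $\phi_k(x)\to x$ in norm for $x\in\Gamma$ and $\sigma$-weakly for $x\in M$.
\item[(ii)] There is a u.c.p. map $\theta:\Gamma\mt J\Gamma J\to\BB(L^2(M))$ such that $\theta(x\otimes y)-xy$ is compact for all $x\in\Gamma$ and $y\in J\Gamma J$.
\end{enumerate}
Then parts $(1)$ and $(2)$ of Thm.~\ref{main}, and the first assertion of Cor.~\ref{representations}, hold with $M$ and $\Gamma$ in place of $M_q$ and $\Gamma_q$.
\end{Theorem}

\begin{proof}
For an amenable pair $(B,\pi)$, put $\Theta_k=\sigma\circ(\id\otimes\phi_k)$. Since $\phi_k$ is normal and has finite rank, $\Theta_k$ is a normal complete contraction $B\vt M\to P$. These maps replace those of Prop.~\ref{smoothing}.

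By (i), $\Gamma$ is exact, so its inclusion in $\BB(L^2(M))$ is nuclear \cite[Ch.~3 and 12]{BO08}. If $\pi$ extends to a u.c.p. map $\BB(L^2(M))\to Q'$, then $\pi:\Gamma\to Q'$ is nuclear, and the pair $(Q,\pi)$ is amenable. For normal $\pi$, continuity on $Q\mt M$ follows from $\Theta_k(b\otimes x)=b\pi(\phi_k(x))$. Thus Lemma~\ref{criterion} holds with $\BB(L^2(M))$ in place of $\CT$.

It remains to prove Thm.~\ref{singular}, since the assertions in question were deduced from it and Lemma~\ref{criterion}. Steps 1 and 4 are unchanged. In Step 2, we show instead that $(1\otimes k)V=0$ for every compact operator $k$. Let $\xi=V\zeta$, let $e$ be the projection onto the span of a unit vector $f\in L^2(M)$, and put $\eta=(1\otimes e)\xi$. The vector functional of $\eta$ on $B\mt\Gamma$ is $\psi\otimes\omega_f$, where $\psi(b)=\langle\eta,(b\otimes1)\eta\rangle$. We have $\psi\leq\omega_\zeta$ on $B$, so $\psi$ is normal. By Lemma~\ref{splitpart}(2), $\norm\eta^2=\langle\xi,\eta\rangle=0$.

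For Step 3, let $D$ be the $C^*$-algebra on $L^2(B)$ generated by $J_BBJ_B$ and the $U_{\alpha_u}$. By Eq.~\eqref{intertwining}, the formula $\mu(d\otimes x\otimes y)=V^*(d\otimes xy)V$ defines a representation of $D\odot\Gamma\odot J\Gamma J$. By (ii) and the previous paragraph, $\mu=V^*(\id\otimes\theta)(\cdot)V$. So $\mu$ is continuous for the minimal norm. Lemma~\ref{arveson} extends $\pi$ to a u.c.p. map on $\BB(L^2(M))$ whose range commutes with $J_PPJ_P$ and with all $U_{\beta_u}$. As before, this range lies in $P\cap Q'$.
\end{proof}

\begin{Remark}
\noindent
\begin{enumerate}
\item The hypotheses of Thm.~\ref{general} hold for the reduced $C^*$-algebras of the free groups \cite[Ch.~12 and 15]{BO08}, and for those of the free orthogonal and free unitary quantum groups \cite{DFY14,Is15}. For example, a unitary representation of a free group that is weakly contained in the regular representation, but disjoint from it, generates an injective von Neumann algebra.
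\item Let $\xi\in\CH_\R$ be a unit vector that is not fixed by $(U_t)$. The main theorem of \cite{BM20} says that $z(M_\xi)=1$, so that $M_\xi'\cap M_q\cong M_\xi\vt M_q$. No MASA $D$ containing $M_\xi$ is with expectation. Indeed, $M_\xi$ would then be with expectation too, contrary to Lemma~\ref{expectation}(2). So strong solidity says nothing about these MASAs. On the other hand, $z(D)=0$ by Thm.~\ref{main}(3), and hence the stable normalizer of $D$ generates an algebra that is amenable in $M_q$.
\item Two questions are not settled here. For injective $B$, we do not know whether the algebra $Q(1-z)$ of Thm.~\ref{main} must be injective, rather than only amenable in $M_q$. We also do not know whether $M_q$ can contain commuting subalgebras $B_1,B_2$ such that no $B_ip$, with $p\in B_i'\cap M_q$ a non-zero projection, is amenable in $M_q$. By Thm.~\ref{main}(1), every injective subalgebra of $B_1$ or $B_2$ would have to be quasi-split in $M_q$.
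\end{enumerate}
\end{Remark}

\end{document}
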